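# A short proof of the sharp magnetic field bound for Dirac zero modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang determined the sharp lower bound for the $L^{n/2}$ norm of a magnetic field on $\mathbb S^n$ that supports a Dirac zero mode. We give a much shorter, self-contained proof for all $n\ge3$, including the equality case. It rests on one integral identity, valid in every dimension, whose remainder is nonnegative by an elementary Clifford inequality. In even dimensions the ordinary Sobolev inequality then finishes the proof. In odd dimensions we finish with short second variation arguments.

## 1. Introduction

All integrals and norms on $\mathbb S^n\subset\mathbb R^{n+1}$ use the **normalized** volume measure. We identify vector fields with 1-forms, and put $\langle F,F'\rangle=\sum_{j<k}F_{jk}F'_{jk}$ for 2-forms. Hermitian products are antilinear in the first slot. Repeated indices refer to an orthonormal frame and are summed.

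Write Clifford multiplication as $X\cdot=i\gamma(X)$, so that the $\gamma_j=\gamma(e_j)$ are Hermitian and $\gamma_j\gamma_k+\gamma_k\gamma_j=2\delta_{jk}$. For a real vector field $A$ put $\nabla^A=\nabla-iA$ and $D_A=\gamma_j\nabla^A_j$. The zero mode equation $e_j\cdot\nabla_j\psi=iA\cdot\psi$ then reads $D_A\psi=0$.

A *Killing spinor* solves $\nabla_j\phi=-i\theta\gamma_j\phi$ with $\theta=\pm\frac12$. For $|\phi|=1$, its *Reeb field* is $\xi_j=\langle\phi,\gamma_j\phi\rangle$. Throughout,
$$\nu=\lfloor n/2\rfloor,\qquad N=2\lceil n/2\rceil,\qquad p=\frac{2n}{n-2}.$$

**Theorem** (Wang–Zhang [WZ1, WZ2]). *Let $n\ge3$ and $\frac n{n-1}<r<\infty$. Suppose that $0\ne\psi\in L^r$ solves $D_A\psi=0$ on $\mathbb S^n$ and that $F=dA\in L^{n/2}$. Then*
$$\sqrt\nu\,\|F\|_{n/2}\ge\frac{n(n-1)}2.\tag{1}$$
*Equality is attainable if and only if $n$ is odd. It then holds exactly when, up to conformal and gauge transformations, $\psi$ is a Killing spinor and $A$ is a real multiple of its Reeb field.*

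Here $A\in L^{r'}$, so that the equation makes sense. This includes the usual setting $A\in L^n$. For the unnormalized measure, the right side of (1) is multiplied by $|\mathbb S^n|^{2/n}$.

### Previous work

Frank and Loss [FL] proved (1) with half the constant and asked for the sharp one. The extremal zero modes are those of Loss–Yau [LY] and Dunne–Min [DM]. The proof of Wang and Zhang, the only one I know of, has four cases.

- For $n=3$ it uses their sharp curl–Sobolev inequality [WZ1]. This rests on a regularity theorem for optimizers and on a spherical Gagliardo–Nirenberg inequality derived from that of Del Pino and Dolbeault.
- For $n=4$ it uses a computation in an explicit Clifford representation.
- For odd $n\ge5$ it uses an improved Sobolev inequality under a barycenter constraint. This is proved by subcritical approximation, blow-up analysis and a study of the linearized Euler–Lagrange equation.
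- For even $n\ge6$ it uses that inequality together with a Pfaffian estimate for the eigenvalues of Clifford multiplication by $F$.

Wei, Yan and Ye [WYY] have since found the sharp constrained Sobolev inequality for all $n\ge3$, by a more elaborate variational analysis.

### What is new

We use the two basic identities of [WZ2], but choose the power of $|\psi|$ according to the parity of $n$. A new algebraic inequality (Lemma 1) then gives, in every dimension,
$$\sqrt\nu\int|F|v^2\ \ge\ 2t\int|\nabla v|^2+\frac{n(n-1)}2\int v^2,\qquad t=\frac{N-1}{N-2},\quad v=|\psi|^{1/t}.\tag{2}$$

- **Even $n$.** The right side of (2) is exactly a multiple of the conformal Sobolev energy, so (1) follows at once. The four-dimensional computation, the Pfaffian estimate and the improved Sobolev inequality are not needed.
- **Odd $n\ge5$.** We need a weaker constrained inequality than [WZ2] does. An explicit recentering formula lets us vary a minimizing sequence directly. No minimizer, subcritical approximation, blow-up analysis or linearized equation is needed.
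- **$n=3$.** We follow the reduction in [WZ1], but prove the curl–Sobolev inequality by a short second variation, without a Gagliardo–Nirenberg inequality.

Combined with [WYY], (2) would give (1) for all odd $n\ge3$ at once. We do not take this route, and no result of [WZ1, WZ2, WYY] is assumed.

### Tools

Besides standard spin geometry [LM] and linear elliptic theory, we use two classical facts. The first is the sharp Sobolev inequality [A, T],
$$E(u):=\int|\nabla u|^2+\kappa_0u^2\ \ge\ \kappa_0\|u\|_p^2,\qquad \kappa_0=\frac{n(n-2)}4.\tag{3}$$
Both sides are invariant under $u\mapsto|\Phi'|^{(n-2)/2}u\circ\Phi$ for Möbius maps $\Phi$, and equality holds only for the images of constants. The second is Hersch's lemma [H]: every absolutely continuous probability measure on $\mathbb S^n$ has an orientation-preserving Möbius image with barycenter $0$.

Every Möbius map is an orthogonal map composed with some
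$$\Phi_y(x)=\frac{L_y(x-y)}{1-y\cdot x},\qquad |\Phi_y'|=P_y:=\frac{\sqrt{1-|y|^2}}{1-y\cdot x},\qquad |y|<1.$$
Here the linear map $L_y$ is $1$ on $\mathbb Ry$ and $\sqrt{1-|y|^2}$ on $y^\perp$. The map $\Phi_y$ carries a zero mode $\psi$ to a zero mode $\tilde\psi$ with $|\psi|=P_y^{(n-1)/2}|\tilde\psi|\circ\Phi_y$, and preserves $\|F\|_{n/2}$.

## 2. An algebraic inequality

For a unit spinor $\phi$ put
$$\xi_j=\langle\phi,\gamma_j\phi\rangle,\qquad\beta_{jk}=\operatorname{Im}\langle\gamma_j\phi,\gamma_k\phi\rangle .$$
The Gram matrix of the $\gamma_j\phi$ is $H=1+i\beta$. Both $H$ and $\bar H=2-H$ are nonnegative, so
$$0\le H\le2,\qquad|\beta|^2\le\nu .$$
For a tuple of spinors $z=(z_1,\dots,z_n)$, let $H$ act on the index and define
$$\delta(z)=|\gamma_j\phi\otimes z_j|^2=\langle z,Hz\rangle=|z|^2-\beta_{jk}\operatorname{Im}\langle z_j,z_k\rangle .$$

**Lemma 1.** *Let $\langle\phi,z_j\rangle=0$ for all $j$. If $n$ is even, let $\phi$ and all $z_j$ have the same chirality. Then*
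$$|\gamma_jz_j|^2\le(N-2)\big(|z|^2+\delta(z)\big).$$
*If $n$ is odd, equality holds and $\delta(z)=0$, then $z_j=c(\gamma_j-\xi_j)\phi$ for some $c\in\mathbb C$.*

*Proof.* The odd case reduces to dimension $N=n+1$: use the matrices $\left(\begin{smallmatrix}0&\gamma_j\\ \gamma_j&0\end{smallmatrix}\right)$ and $\gamma_N=\left(\begin{smallmatrix}0&-i\\ i&0\end{smallmatrix}\right)$, and set $z_N=0$. So we work in the spinor space $\Sigma=\Sigma^+\oplus\Sigma^-$ of $\mathbb R^N$, with $\phi,z_j\in\Sigma^+$.

We first prove a fact of Fierz type. The operator
$$\Gamma(\phi\otimes\eta)=\gamma_j\eta\otimes\gamma_j\phi\quad\text{on }\Sigma^+\otimes\Sigma^-$$
is Hermitian, and *all its eigenvalues are $\equiv2\pmod 8$*.

Indeed, $\Gamma=\sigma\sum_jE_j$, where the flip $\sigma$ and the $E_j=\gamma_j\otimes\gamma_j$ (no sum) are commuting Hermitian involutions of $\Sigma\otimes\Sigma$. The involutions $J_m=-i\gamma_{2m-1}\gamma_{2m}$ have one-dimensional joint eigenspaces, their product is the chirality, and
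$$E_{2m-1}+E_{2m}=E_{2m-1}(1-J_m\otimes J_m).$$
Consider the joint eigenspace on which $J_m\otimes J_m=-1$ exactly for $m\in I$. Opposite chiralities correspond to odd $d=|I|$. This space is spanned by the vectors $e\otimes Ce$, where $e$ is a joint eigenvector of the $J_m$ and $C=\prod_{m\in I}\gamma_{2m-1}$. Since $C^2=(-1)^{(d-1)/2}$, on this space
$$\sigma=(-1)^{(d-1)/2}\prod_{m\in I}E_{2m-1}.$$
Hence, where $\sum_{m\in I}E_{2m-1}$ equals the odd integer $l$, we have $\Gamma=2(-1)^{(l-1)/2}l\equiv2\pmod 8$.

Now let $\eta\in\Sigma^-$ be a unit spinor, and put $c_j=\langle\phi,\gamma_j\eta\rangle$ and $w_j=\gamma_j\eta-c_j\phi$. For $\Psi=\phi\otimes\eta$,
$$|w|^2=N-|c|^2,\qquad\langle\Psi,\Gamma\Psi\rangle=|c|^2,\qquad|\Gamma\Psi|^2=\delta(w)+\langle c,Hc\rangle\le\delta(w)+2|c|^2 .$$
Since $(\Gamma-2)(\Gamma+3)\ge0$, it follows that $\delta(w)\ge6-3|c|^2$. Also $(1+H)^{-1}\le1-H/3$, because $0\le H\le 2$. Therefore
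$$\langle w,(1+H)^{-1}w\rangle\le|w|^2-\tfrac13\delta(w)\le N-2 .$$
Choose $\eta$ in the direction of $\gamma_jz_j$. By Cauchy–Schwarz,
$$|\gamma_jz_j|^2=|\langle w,z\rangle|^2\le(N-2)\langle z,(1+H)z\rangle .$$

For the last assertion we may assume $z\neq0$. Equality makes $w$ a nonzero multiple of $(1+H)z=z$. So $w_N=0$, which means that $\eta$ is a multiple of $\phi$ in the original spinor space. This gives the stated form of $z$. ∎

## 3. The main identity, and even dimensions

By Hodge theory and a gauge transformation we may assume $A\in W^{1,n/2}\subset L^n$. Then $\psi\in W^{1,s}$ for all $s<n$, by the following standard bootstrap. First, $A\psi\in L^{s}$ for some $s>1$, so $\psi\in W^{1,s}$ for that $s$. Next write $A=A_1+A_2$, with $A_2$ bounded and $\|A_1\|_n$ small. Then $D_{A_1}:W^{1,s}\to L^s$ is invertible for $s$ in a prescribed compact subinterval of $(1,n)$. Now iterate the equation $D_{A_1}\psi=i\gamma(A_2)\psi$ with the Sobolev embedding. In particular, $\psi\in L^s$ for all $s<\infty$.

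If $n$ is even, the chiral components of $\psi$ are zero modes, and we replace $\psi$ by a nonzero one.

Put $f=|\psi|$. On $\{f>0\}$ write
$$\psi=f\phi,\qquad Y=\nabla\log f,\qquad\nabla^A_j\phi=ia_j\phi+z_j,\qquad\chi=\beta_{jk}Y_ja_k,$$
with $a$ real and $\langle\phi,z_j\rangle=0$. These derivatives exist almost everywhere and obey the usual rules, because on $\{f>\varepsilon\}$ we are differentiating Lipschitz functions of $\psi$. Integrals involving them are taken over $\{f>0\}$.

**Proposition 2.** *With $t=\frac{N-1}{N-2}$, the function $v=f^{1/t}$ is in $W^{1,2}$, and*
$$\int v^2\langle F,\beta\rangle=2t\int|\nabla v|^2+\frac{n(n-1)}2\int v^2+\int v^2\mathcal R,$$
*where*
$$\mathcal R=\Big(|z|^2+\delta(z)-\frac{|\gamma_jz_j|^2}{N-2}\Big)+(t-1)\delta(z)+\frac t2\big(\nu-|\beta|^2\big).$$
*All three terms of $\mathcal R$ are nonnegative, so (2) holds.*

*Proof.* The zero mode equation says $\gamma_jz_j=-\gamma(Y+ia)\phi$. Hence
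$$|\gamma_jz_j|^2=|Y|^2+|a|^2-2\chi,\qquad\nabla_j\beta_{jk}=-2\operatorname{Im}\langle\gamma_k\phi,\gamma_jz_j\rangle=2a_k+2\beta_{kl}Y_l.\tag{4}$$
The curvature of $\nabla^A$ is $\frac12\gamma_j\gamma_k-iF_{jk}$ for $j\ne k$. It gives the Lichnerowicz formula, and a formula for the exterior derivative of the current $\operatorname{Im}\langle\psi,\nabla^A\psi\rangle=f^2a$:
$$\tfrac12\Delta f^2=|\nabla^A\psi|^2+f^2\Big(\frac{n(n-1)}4-\langle F,\beta\rangle\Big),$$
$$d(f^2a)_{jk}=2\operatorname{Im}\langle\nabla^A_j\psi,\nabla^A_k\psi\rangle+f^2\big(\tfrac12\beta_{jk}-F_{jk}\big).$$
By density, both hold in the sense of distributions. The right sides are in $L^1$, and $\nabla f^2$ and $f^2a$ are in $L^2$. So both may be tested against bounded $W^{1,2}$ functions or forms.

Let $1\le s\le2$, and put $g=(f^s-\varepsilon)_+$ and $\dot g=sf^s1_{\{g>0\}}$, so that $\nabla g=\dot gY$. Test the two formulas against $gf^{-2}$ and $gf^{-2}\beta$ respectively. Using (4) and $\nabla^A_j\psi=f\big((Y_j+ia_j)\phi+z_j\big)$, we get
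$$\int g\langle F,\beta\rangle=\int g\Big(|a|^2+|z|^2+\frac{n(n-1)}4\Big)+(\dot g-g)|Y|^2,\tag{5}$$
$$\int g\langle F,\beta\rangle=\int g\Big(2|a|^2+|z|^2-\delta(z)+\frac12|\beta|^2\Big)+(\dot g-2g)\chi.\tag{6}$$

Take $s=2/t>1$. By (5) and Fatou's lemma, $v^2(|Y|^2+|a|^2+|z|^2)$ is integrable. Thus $v\in W^{1,2}$, and by dominated convergence (5) and (6) hold with $g=v^2$ and $\dot g=\frac2tv^2$.

Now form $(1+t)\cdot(5)-t\cdot(6)$. The integrand on the right is $v^2$ times
$$\frac2t|Y|^2+|z|^2+t\delta(z)-(t-1)\big(|Y|^2+|a|^2-2\chi\big)+(1+t)\frac{n(n-1)}4-\frac t2|\beta|^2 .$$
The identity follows from (4), from $v^2|Y|^2=t^2|\nabla v|^2$, and from $n(n-1)=2\nu(N-1)$. The signs follow from Section 2. ∎

**Proof of the Theorem for even $n$.** Here $t=\frac{n-1}{n-2}$, and the right side of (2) is $2tE(v)$. Hölder's inequality and (3) give
$$\sqrt\nu\,\|F\|_{n/2}\|v\|_p^2\ge2tE(v)\ge\frac{n(n-1)}2\|v\|_p^2,$$
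which is (1).

Suppose equality holds. Then $v$ is a Sobolev optimizer, so it is smooth and positive, and $\beta\in W^{1,2}$. Moreover $|\beta|^2=\nu$, and $F$ is almost everywhere a positive multiple of $\beta$. The Pfaffian of $\beta$ is a $W^{1,2}$ function with values $\pm1$, so it is constant. Hence $\int F^{\wedge\nu}\ne0$, contradicting Stokes' theorem. ∎

## 4. Odd dimensions $n\ge5$

Now $t=\frac n{n-1}$, and the right side of (2) is $2tQ(v)$, where
$$Q(u)=\int|\nabla u|^2+\kappa u^2,\qquad\kappa=\frac{(n-1)^2}4=\kappa_0+\frac14 .$$

**Lemma 3.** *Let $n\ge5$ and $0\le u\in W^{1,2}$, with $\int u^p=1$ and $\int xu^p=0$. Then $Q(u)\ge\kappa$, with equality only for $u=1$.*

The lemma implies (1) as follows. Transforming the zero mode by $\Phi_y$ changes $\int v^p$ into $\int P_y^{-1/(n-2)}v^p$, which tends to infinity as $|y|\to1$. So we may assume that $\psi$ minimizes $\int v^p$ among its conformal images. Differentiating at $y=0$ gives $\int xv^p=0$. Now (2), Hölder's inequality and Lemma 3 prove (1). Equality forces $|\psi|$ to be constant.

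In the proof of the lemma, Step 1, the choice of direction and the grouping of terms in Step 4 are adapted from [WZ2]. Step 2 is what makes a minimizer unnecessary.

*Proof of Lemma 3.* Let $\Lambda\le\kappa$ be the infimum of $Q$ under the constraints, and let $(u_j)$ be any minimizing sequence. Along a subsequence, $|\nabla u_j|^2$, $u_j^2$ and $u_j^p$ converge weakly to measures $\mathsf g$, $\mathsf m$ and $\rho$. Call their masses $G$, $m$ and $1$, so that $\Lambda=G+\kappa m$.

It suffices to prove $G=0$. Then (3) gives $m\ge1$, so $\Lambda=\kappa$. Taking a constant sequence gives the equality statement.

Let $\lambda\ge\frac1{n+1}$ be the largest eigenvalue of $M=\int x\otimes x\,d\rho$. Let $e$ be a unit eigenvector for it, and put $\ell=e\cdot x$.

**Step 1: $\lambda\le\frac6{25}$.** Since $|\nabla\ell|^2=1-\ell^2$, we have
$$2Q(u)=E\big(u\sqrt{1+\ell}\big)+E\big(u\sqrt{1-\ell}\big).$$
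Put $k=p/2\in(1,2)$. Taylor's formula to third order and $|\ell|^3\le\ell^2$ give $(1\pm\ell)^k\ge1\pm k\ell+\frac{k(k^2-1)}6\ell^2$. Applying (3) and passing to the limit,
$$1+\frac{k(k^2-1)}6\lambda\le\Big(\frac\kappa{\kappa_0}\Big)^k\le1+k\,\frac{\kappa}{\kappa_0}\Big(\frac\kappa{\kappa_0}-1\Big).$$
Hence $\lambda\le\frac{3(n-1)}{2n^2}\le\frac6{25}$.

**Step 2: exact recentering.** Let $u$ satisfy the constraints, and let $\omega>0$ be smooth with $\int\omega u^p=1$. Define $y$, $h$ and $\tilde u$ by
$$y=\int x\,\omega u^p,\qquad h^p=\frac{(1-y\cdot x)\,\omega}{1-|y|^2},\qquad hu=P_y^{(n-2)/2}\,\tilde u\circ\Phi_y .$$
Then $\int\tilde u^p=1$ and $\int x\tilde u^p=\int\Phi_y\,h^pu^p=0$. Consequently
$$\Lambda\le Q(\tilde u)=Q(hu)+\frac14\int(P_y^2-1)h^2u^2 .$$
Apply this to $u_j$ and $\omega/\int\omega u_j^p$, and pass to the limit. For every smooth $\omega>0$ with $\int\omega\,d\rho=1$, and with $y=\int x\omega\,d\rho$, we obtain
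$$\mathcal L(h^2)+\int\Big(|\nabla h|^2+\frac14(P_y^2-1)h^2\Big)d\mathsf m\ \ge\ \Lambda,\tag{7}$$
where
$$\mathcal L(\zeta)=\int\zeta\,d\mathsf g+\int\big(\kappa\zeta-\tfrac12\Delta\zeta\big)d\mathsf m .$$
Equality holds in (7) for $\omega=1$.

**Step 3: first variation.** Take $\omega=1+\varepsilon\zeta$ with $\int\zeta\,d\rho=0$. The term of order $\varepsilon$ in (7) vanishes, which gives
$$\mathcal L(\zeta)=\int(b\cdot x)\,\zeta\,d\rho,\qquad b:=\mathcal L(x)-\frac p4\int x\,d\mathsf m .$$
The coordinate functions give $\mathcal L(x)=Mb$. Hence
$$\int x\,d\mathsf m=-\frac4p(1-M)b,\qquad\int x\,d\mathsf g=Mb+\frac{n^2+1}p(1-M)b .$$
Since $0\le M\le\frac14$, this yields $|b|\le\frac{8G}{3n(n-2)}$.

Next take $\zeta=\ell^2-\lambda$. With $G_\ell=\int\ell^2d\mathsf g$, $m_\ell=\int\ell^2d\mathsf m$ and $C=\kappa+n+1\ge10$, we find
$$\mathcal L(\ell^2)=G_\ell+Cm_\ell-m=\lambda\Lambda+\tau,\qquad|\tau|\le\lambda|b|\le\frac{8\lambda G}{3n(n-2)}.\tag{8}$$

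**Step 4: second variation.** Take $\omega=1+\varepsilon\ell/\lambda$, so that $y=\varepsilon e$. Put
$$s=\frac1\lambda-1\in\Big[\frac{19}6,\,n\Big],\qquad q=\frac sp\in\Big[\frac{19}{20},\,\frac{n-2}2\Big],\qquad\alpha=1+s+\frac{s^2}n .$$
Up to $O(\varepsilon^3)$,
$$h^2=1+2\varepsilon q\ell+\frac{2\varepsilon^2}p(1-\alpha\ell^2),\qquad P_y^2=1+2\varepsilon\ell+\varepsilon^2(3\ell^2-1).$$
So the term of order $\varepsilon^2$ in (7) gives
$$0\le\frac2p\mathcal L(1-\alpha\ell^2)+\Big(q^2-\frac14\Big)m+cCm_\ell,\qquad c:=\frac{\frac34+q-q^2}C .$$
Eliminate $\mathcal L(\ell^2)$ and $m_\ell$ by (8), and insert $\Lambda=G+\kappa m$:
$$0\le\Pi m-\frac{4\lambda q^2}{n-2}G+c(\lambda G-G_\ell)+\Big(c-\frac{2\alpha}p\Big)\tau,\tag{9}$$
where $\Pi=q^2-\frac14+c(1+\kappa\lambda)-\frac{4\kappa\lambda q^2}{n-2}$. Substituting $\lambda=\frac{n-2}{2nq+n-2}$ gives
$$\Pi=-\frac{(n-2-2q)\big[2n(n+1)^2q^2-(n-1)(n-5)q-(n^2-4n+5)\big]}{8C(2nq+n-2)}\le0 .$$
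For the other terms, the ranges of $s$ and $q$ give
$$|c|\le\frac{q^2}C,\qquad|\lambda G-G_\ell|\le(1-\lambda)G\le n\lambda G,$$
$$\Big|c-\frac{2\alpha}p\Big|\le q^2\Big[\frac1C+2p\Big(\frac1{s^2}+\frac1s+\frac1n\Big)\Big]\le q^2\Big[\frac1{10}+\frac{20}3\cdot\frac{29}{45}\Big]<\frac92q^2 .$$
Thus (8) and (9) imply
$$0\le\lambda q^2G\Big[-\frac4{n-2}+\frac nC+\frac{12}{n(n-2)}\Big]=-\lambda q^2G\,\frac{n^2-n-15}{n(n-2)C}.$$
Since $n\ge5$, this forces $G=0$. ∎

## 5. Dimension three

We first record some pointwise formulas. Let $\xi$ be a unit vector field and $f$ a positive function with $\operatorname{div}(f^2\xi)=0$. Write
$$Y=\nabla\log f=Y_\xi\,\xi+Y^\perp,\qquad T=\xi\cdot\operatorname{curl}\xi,\qquad K=\nabla_\xi\xi .$$
Then
$$\operatorname{div}\xi=-2Y_\xi,\qquad\operatorname{curl}(f^s\xi)=f^s\big(T\xi+\xi\times(K-sY^\perp)\big).\tag{10}$$
The $2\times2$ block of $\nabla\xi$ on $\xi^\perp$ has trace $-2Y_\xi$, and its skew part has squared norm $T^2/2$. Hence
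$$|\nabla\xi|^2\ge|K|^2+2Y_\xi^2+\tfrac12T^2,\qquad\nabla_j\xi_k\nabla_k\xi_j\ge2Y_\xi^2-\tfrac12T^2.\tag{11}$$

Let $\mathcal V$ be the space of divergence-free $L^{3/2}$ fields on $\mathbb S^3$. The operator $\operatorname{curl}^{-1}:\mathcal V\to W^{1,3/2}\subset L^3$ is bounded. The helicity form $\mathcal H(B,B')=\int B\cdot\operatorname{curl}^{-1}B'$ is symmetric, and $\mathcal H(B,\operatorname{curl}W)=\int B\cdot W$ whenever $W\in L^3$ and $\operatorname{curl}W\in L^{3/2}$. Write $\mathcal H(B)=\mathcal H(B,B)$.

**Lemma 4** (the curl–Sobolev inequality of [WZ1]). *For $B\in\mathcal V$ we have $|\mathcal H(B)|\le\frac12\|B\|_{3/2}^2$.*

This variational problem goes back to Rivière [R]. Step 1 below is Lions' method [L], and Step 3 adapts the second variation idea of Frank and Lieb [FLi]. A Bochner formula, with a different weight, is also used in [WZ1].

*Proof.* Reflections reverse the sign of $\mathcal H$. So let $1/\mu>0$ be the supremum of $\mathcal H$ on the unit sphere of $\mathcal V$. We must show $\mu\ge2$.

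**Step 1: a maximizer.** The problem is conformally invariant when $B$ is viewed as a 2-form. Take a maximizing sequence with $\int x|B_j|^{3/2}=0$ and $B_j\rightharpoonup B$. Then $W_j=\operatorname{curl}^{-1}(B_j-B)\to0$ in $L^{3/2}$. Along a subsequence, let $\rho$, $\rho'$ and $\sigma$ be the weak limits of $|B_j|^{3/2}$, $|B_j-B|^{3/2}$ and $W_j\cdot\operatorname{curl}W_j$.

Testing the definition of $\mu$ with $\operatorname{curl}(hW_j)$, for smooth $h$, gives $\mu|\int h^2d\sigma|\le(\int|h|^{3/2}d\rho')^{4/3}$. So $\mu|\sigma(S)|\le\rho'(S)^{4/3}$ for Borel sets $S$, and $\sigma$ is carried by the atoms of $\rho'$. These are also the atoms of $\rho$, with the same masses $\rho_1,\rho_2,\dots$. With $\rho_0=\int|B|^{3/2}$,
$$1=\mu\mathcal H(B)+\mu\sigma(\mathbb S^3)\le\sum_{i\ge0}\rho_i^{4/3},\qquad\sum_{i\ge0}\rho_i\le1 .$$
So one $\rho_i$ equals $1$. Since $\rho$ has barycenter $0$, it is $\rho_0$, and $B$ is a maximizer.

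Write $B=f^2\xi$ with $f\ge0$ and $|\xi|=1$, and put $W=f\xi$. Then $\int f^3=1$ and $\int xf^3=0$. The Euler–Lagrange equation is $\operatorname{curl}W=\mu B$.

**Step 2: $Z=f^{3/2}\xi$ is in $W^{1,2}$.** For $R\in SO(4)$ write $\partial X=R^*X-X$. Put $U=\operatorname{curl}^{-1}B$ and $\omega=\|\partial Z\|_2$. The elementary inequalities for power maps give
$$|\partial Z|^2\lesssim\partial W\cdot\partial B,\qquad|\partial B|\lesssim(|Z|+|R^*Z|)^{1/3}|\partial Z| .$$
In particular $\|\partial U\|_3\lesssim\|\partial B\|_{3/2}\lesssim\omega$. Split $|Z|^{1/3}\in L^6$ into a bounded part and a part of norm at most $\varepsilon$. Then
$$\omega^2\lesssim\int\partial W\cdot\partial B=\mu\int\partial U\cdot\partial B\lesssim C_\varepsilon\,\omega\|\partial U\|_2+\varepsilon\omega^2 .$$
For small $\varepsilon$ this gives $\omega^2\lesssim\|\partial U\|_2^2\le\|\partial U\|_{3/2}\|\partial U\|_3\lesssim|R-1|\,\omega$. So the difference quotients of $Z$ are bounded in $L^2$.

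The rule $\operatorname{curl}(gW)=\mu gB+\nabla g\times W$ now holds for $g\in W^{1,2}$, by approximation. Apply it to cutoffs $g=g(f)$ that vanish near $f=0$. This shows that the Euler–Lagrange equation holds pointwise almost everywhere on $\{f>0\}$. By (10), $T=\mu f$ and $K=Y^\perp$ there.

**Step 3: $\mu^2\le4\int f$.** For a coordinate function $\ell$ put
$$B_\varepsilon=\mu^{-1}\operatorname{curl}\big((1+\varepsilon\ell)W\big)=(1+\varepsilon\ell)B+\varepsilon\mu^{-1}\nabla\ell\times W .$$
The two summands are orthogonal. Using the concavity of $s\mapsto s^{3/4}$, we get
$$1+\varepsilon^2\!\int\ell^2f^3=\mu\mathcal H(B_\varepsilon)\le\|B_\varepsilon\|_{3/2}^2\le1+\varepsilon^2\!\int\Big(\frac12\ell^2f^3+\frac{f|\nabla\ell\times\xi|^2}{\mu^2}\Big)+O(\varepsilon^3).$$
Sum over the four coordinates, using $\sum\ell^2=1$ and $\sum|\nabla\ell\times\xi|^2=2$.

**Step 4: the reverse inequality.** Bochner's formula on $\mathbb S^3$ reads
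$$\operatorname{div}(\nabla_XX-X\operatorname{div}X)=2|X|^2+\nabla_jX_k\nabla_kX_j-(\operatorname{div}X)^2 .$$
Apply it to the bounded $W^{1,2}$ field $X=Z/\max(|Z|,\varepsilon^{3/2})$, which equals $\xi$ on $\{f>\varepsilon\}$. Test it against $g=(f-\varepsilon)_+$. This is justified by truncating $g$, since $f(|\nabla\xi|^2+|Y|^2)\lesssim\varepsilon^{-2}|\nabla Z|^2$ on that set. By (10) and (11),
$$\int g\Big(2-\frac12\mu^2f^2-2Y_\xi^2\Big)\le-\int_{\{f>\varepsilon\}}f\big(|Y^\perp|^2+2Y_\xi^2\big).$$
Since $g\le f$, the $Y_\xi$ terms may be dropped. Letting $\varepsilon\to0$ gives
$$4\int f+2\int f|Y^\perp|^2\le\mu^2 .$$

By Step 3, $Y^\perp=0$ and $\mu^2=4\int f$. Hence $\operatorname{curl}(gW)=\mu gB$, and taking the divergence gives $\nabla g\cdot B=0$. So $\nabla g=0$ for every $\varepsilon$. Therefore $f=1$ and $\mu=2$. ∎

**Proof of (1) for $n=3$.** Return to the notation of Section 3, and normalize $\|f\|_3=1$. With a suitable orientation, the Pauli algebra gives
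$$|\xi|=1,\qquad\beta=*\xi,\qquad|\nabla\xi|^2=4|z|^2 .$$
The field $B=f^2\xi$ satisfies $\operatorname{div}B=2\operatorname{Re}\langle\psi,D_A\psi\rangle=0$, and (4) says $2f^2a=-\operatorname{curl}B$. Put $B'=\operatorname{curl}(f\xi)$, which lies in $L^2$ and vanishes almost everywhere on $\{f=0\}$. By (10) and (11),
$$4(|a|^2+|z|^2)\ge\tfrac32T^2+2Y_\xi^2+|K|^2+|K-2Y^\perp|^2\ge2|Y|^2+\tfrac32f^{-2}|B'|^2 .$$
Hence Hölder's inequality and (5), with $s=1$ and $\varepsilon\to0$, give
$$\|F\|_{3/2}\ge2E(\sqrt f)+\frac38\int\frac{|B'|^2}f.\tag{12}$$
The first term is at least $\frac32$ by (3). So is the second, because Lemma 4 and Hölder's inequality give
$$8=8\mathcal H(B,B')=\mathcal H(B'+2B)-\mathcal H(B'-2B)\le\frac12\sum_\pm\int\frac{|B'\pm2B|^2}f=\int\frac{|B'|^2}f+4 .$$
This proves (1). Equality makes $\sqrt f$ a Sobolev optimizer, so $|\psi|$ is constant after a conformal transformation. ∎

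## 6. Equality in odd dimensions

**Necessity.** Let $n$ be odd and suppose equality holds in (1). By Sections 4 and 5 we may assume $f=1$. Proposition 2 then gives
$$\frac{n(n-1)}2=\sqrt\nu\,\|F\|_{n/2}\ge\int\langle F,\beta\rangle=\frac{n(n-1)}2+\int\mathcal R .$$
Hence $\mathcal R=0$, $|\beta|^2=\nu$ and $F=n\beta$.

In a frame that puts $\beta$ in normal form, $|\beta|^2=\nu$ says that $\phi$ is a joint eigenvector of the $J_m=-i\gamma_{2m-1}\gamma_{2m}$. It is then an eigenvector of $\gamma_n=\pm\prod J_m$. Thus $|\xi|=1$ and $\gamma(\xi)\phi=\phi$.

By Lemma 1, $z_j=-i\theta(\gamma_j-\xi_j)\phi$ for a function $\theta$. The zero mode equation becomes $\gamma(a)\phi=(n-1)\theta\phi$. So $\theta$ is real and $a=(n-1)\theta\xi$. Therefore
$$\nabla_j^{A+n\theta\xi}\phi=-i\theta\gamma_j\phi,\qquad\nabla_j\xi_k=-2\theta\beta_{jk}.\tag{13}$$

Thus $\xi$ is a weak, hence smooth, Killing field of unit length. That is, $\xi(x)=Jx$ with $J$ skew and orthogonal. It follows that $|\nabla\xi|^2=n-1$, so $\theta^2=\frac14$. Also $\theta=-\beta_{jk}\nabla_j\xi_k/(4\nu)$ lies in $W^{1,2}$, so it is constant. Finally,
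$$d(A+n\theta\xi)=n\beta-4n\theta^2\beta=0 .$$
After a gauge transformation we have $A=-n\theta\xi$, and (13) says that $\phi$ is a Killing spinor.

**Sufficiency.** Let a unit Killing spinor $\phi$ solve $D_A\phi=0$. Then $\gamma(A)\phi=-n\theta\phi$, so $A=-n\theta\xi$ and $|A|=n/2$. The Killing equation gives $\nabla_j\xi_k=-2\theta\beta_{jk}$, so $\xi$ is a unit Killing field. Hence $|F|=\frac n2|d\xi|=n\sqrt\nu$, which is equality in (1).

**Existence.** Killing spinors with $\theta=\frac12$ trivialize the spinor bundle. Choose a unit one that is a joint eigenvector of the $J_m$ at one point. Its Reeb field has the form $\xi=Jx$ with $J$ skew, and $|\xi|\le1$ gives $\|J\|\le1$. At the chosen point,
$$\operatorname{tr}J^TJ=2|\xi|^2+|\nabla\xi|^2=n+1 .$$
So $J$ is orthogonal. Hence $|\xi|=1$ and $\gamma(\xi)\phi=\phi$ everywhere, and $\phi$ is a zero mode for $A=-\frac n2\xi$. This completes the proof of the Theorem. ∎
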